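\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vortex filaments for Gross--Pitaevskii]
{A short proof of the vortex filament theorem for the Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino, Juneman, Musso and Wei proved that every smooth embedded closed binormal flow on a compact time interval is the small-core limit of vortex filaments of exact Gross--Pitaevskii solutions. We give a much shorter proof of their theorem in full. The approximate solution comes from repeating one two-step correction, and the curve equation is solved by Hamiltonian energy estimates. The slow bending modes of the filament are controlled by conserved symplectic pairings. This gives a linear estimate whose loss in $\epsilon$ does not depend on the length of the time interval.
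\end{abstract}

\maketitle

\section{Introduction}

Let $0<\epsilon<1$ and $\Lambda=|\log\epsilon|$. This paper concerns the Gross--Pitaevskii equation
\begin{equation}\label{gp}
 S(u):=i\Lambda u_t+\Delta u+\epsilon^{-2}(1-|u|^2)u=0,
 \qquad (x,t)\in\R^3\times[0,T].
\end{equation}
The zero curves of $u$ model quantised vortices in a superfluid. According to the vortex filament conjecture, as $\epsilon\to0$ such a curve should move by the binormal flow
\begin{equation}\label{bf}
 \gamma_t=\gamma_s\times\gamma_{ss},\qquad |\gamma_s|=1.
\end{equation}

A constructive form of the conjecture was established by del Pino, Juneman, Musso and Wei \cite{DJMW}, and theirs is the only proof we know. It has three substantial components: a Nash--Moser theory for a nonlocal curve equation, an inner--outer iteration involving fast waves and planar inverses of polynomial growth, and a linear theory which tracks the exact power of $\Lambda$ in many coefficients. We prove the same theorem with an elementary argument in place of each component. No result of \cite{DJMW} is used.

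\subsection{Setup and statement of the main result}

A function $u$ has finite energy if $\nabla u$ and $1-|u|^2$ lie in $L^2(\R^3)$. Let $W(y)=w(|y|)e^{i\theta}$ be the degree-one solution of $\Delta W+(1-|W|^2)W=0$ in $\R^2$. Put $\T=\R/L\mathbb Z$.

\begin{theorem}[\cite{DJMW}]\label{main}
Let $\gamma^0:\T\times[0,T]\to\R^3$ be a smooth solution of \eqref{bf} whose curves $\Gamma^0_t$ are embedded, with common tubular radius $\rho_0$. For every sufficiently small $\epsilon$, equation \eqref{gp} has a smooth finite-energy solution $u_\epsilon$ such that the following hold.
\begin{enumerate}
\item[(i)] At each time, the zeros of $u_\epsilon$ within distance $\rho_0/2$ of $\Gamma_t^0$ form a smooth embedded closed curve $\Gamma_{\epsilon,t}$, of degree one on each oriented normal disc. The Hausdorff distance satisfies $\sup_t d_{\rm H}(\Gamma_{\epsilon,t},\Gamma^0_t)\le C/\Lambda$.
\item[(ii)] There are a parametrisation $\gamma_\epsilon(s,t)$ of $\Gamma_{\epsilon,t}$, a smooth periodic oriented normal frame $(e_{1,\epsilon},e_{2,\epsilon})$ and a real phase $\beta_\epsilon(s,t)$ such that, for each $R>0$,
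\[
 \sup_{s,t}\big\|e^{-i\beta_\epsilon}u_\epsilon(\gamma_\epsilon+\epsilon y_1e_{1,\epsilon}+\epsilon y_2e_{2,\epsilon},t)-W(y)\big\|_{C^1(B_R)}\longrightarrow0 .
\]
\item[(iii)] Locally uniformly off the space--time trace of $\gamma^0$, one has $|u_\epsilon|\to1$ and
\[
 \frac{\operatorname{Im}(\overline{u_\epsilon}\nabla u_\epsilon)}{|u_\epsilon|^2}\longrightarrow
 \frac12\int_0^L\frac{\gamma^0_s\times(x-\gamma^0)}{|x-\gamma^0|^3}\,ds .
\]
\end{enumerate}
\end{theorem}

For complex numbers write $(p,q)=\operatorname{Re}(\overline pq)$, and let $\langle\cdot,\cdot\rangle$ be the real $L^2$ product. Apart from textbook tools, we use three published results.

\begin{enumerate}
\item[(A)] \cite{CEQ,HH} The vortex $W$ is smooth, $0\le w<1$ and $w'>0$ on $[0,\infty)$, and $1-w^2=O(r^{-2})$, $w'=O(r^{-3})$. Differentiating the equation for $w$ and applying the maximum principle then gives $|\nabla^k(1-w^2)|\le C_k\langle y\rangle^{-2-k}$ for all $k$.
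\item[(B)] \cite[Theorem 1.1]{DFK} If $\int_{\R^2}|\nabla q|^2+(1-w^2)|q|^2+(W,q)^2<\infty$, then
\[
 \int_{\R^2}|\nabla q|^2-(1-w^2)|q|^2+2(W,q)^2\ge0,
\]
with equality only if $q$ is a real combination of $\partial_1W$ and $\partial_2W$.
\item[(C)] \cite{Seeley} There is a linear operator which extends smooth functions on $[0,T]$ to smooth functions on $(-\infty,T]$ vanishing for $t\le-T$, and which is bounded in every $C^m$.
\end{enumerate}

\subsection{Related literature}
\leavevmode\par\medskip
\noindent\textit{Filament dynamics.}
Before \cite{DJMW}, the rigorous results for \eqref{gp} concerned symmetric configurations \cite{BOS,Chiron,Jerrard}, nearly parallel filaments \cite{JS} or small curvature \cite{Zhang}. For the Euler equations there is the conditional theorem of Jerrard and Seis \cite{JSeis}.

\medskip
\noindent\textit{Ideas taken from \cite{DJMW}.}
The plan of building an approximation of high order and then proving a linear estimate is that of \cite{DJMW} and of its planar predecessor \cite{DJM}. We also follow \cite{DJMW} in using the solid-angle phase, regularised in the core, and in correcting the outer phase by a wave equation and the outer amplitude algebraically. The quadratic form in a moving frame, its splitting into a tube and an exterior, and the compactness argument behind Lemma~\ref{disc} come from there too.

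\medskip
\noindent\textit{Other sources.}
Lemma~\ref{bs} is a version of the classical local induction expansion \cite{CT}, written for Rosenhead's kernel \cite{Ros}. Our normal frame is the solid-angle framing of \cite{BA}. Locating a vortex through the stress tensor goes back at least to \cite{BBH}, and the Hamiltonian structure of filament motion is described in \cite{MW}. Symplectic orthogonality to neutral modes is standard in modulation theory \cite{Wein}; for vortices see \cite{DS,Zhang}.

\section{Overview of the proof}

\subsection{Approximation along a given curve}
For any smooth moving curve $\gamma$, we solve \eqref{gp} to arbitrary order up to a term $c_a\cZ_a$ along the two core translations. An inner step, which is the Lax--Milgram theorem on normal discs, alternates with an outer step, which is a retarded potential. Each cycle gains a factor $\epsilon$ and returns the error to the same weighted class. We extend the wave source backwards in time instead of imposing initial data, so no fast oscillation appears. The multiplier $c$ is computed once, at the end.

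\subsection{The curve equation}
Up to an error $\epsilon^\mu$, the equation $c=0$ is Hamiltonian. The Hamiltonian is a multiple of length plus a Biot--Savart energy smoothed at scale $\epsilon^\mu$. For small $\mu$, length dominates the Hessian. Differentiating in time then gives energy estimates with no loss of derivatives, and finitely many Picard steps remove the error.

\subsection{Linear theory}
In a frame moving with the filament, the linearised energy controls everything except the displacement $b(s)$ of the core, and it does control $b_s$. Hence only the Fourier modes of $b$ below a power of $\Lambda$ can cause trouble. By differentiating the approximation with respect to the curve, we get an almost exact solution of the linearised equation for each such mode. Its symplectic pairing with the perturbation is almost conserved, so these modes stay negligible. We can therefore afford any power of $\Lambda$ in front of $\|b\|^2$. This is the main simplification: logarithms need not be counted.

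\section{The first ansatz and its error}

\subsection{Tubular coordinates and weighted bounds}

Throughout, $\epsilon$ is small. When an estimate is stated for derivatives of all orders, the threshold for $\epsilon$ may depend on the order. Only finitely many orders are needed in the end. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Choose $d\in(0,1/8)$ so that all curves in a fixed $C^2$ neighbourhood of $\gamma^0(\cdot,t)$ have embedded tubes of radius $5d$. A family $\gamma(s,t,\lambda)$, which may depend on $\epsilon$, is \emph{admissible} if it stays in this neighbourhood and each of its derivatives is bounded independently of $\epsilon$. The parameter $\lambda$ ranges over an arbitrary interval and may be absent. Every construction is made at fixed $\lambda$; the parameter only serves to compare different curves.

Let $\mathsf t$ be the unit tangent and $(e_1,e_2)$ an oriented periodic normal frame with bounded derivatives. The frame identifies normal vectors with elements of $\R^2$, and $J=\mathsf t\times{}$ is rotation by $\pi/2$. A superscript $\perp$ denotes the normal part of a vector. Let $\kappa$ be the curvature vector and $\nu=\gamma_t^\perp$. Write $r$ for the distance to the curve. In the \emph{tube} $r\le4d$ we use the coordinates $x=\gamma+z_ae_a$, with polar angle $\theta$ and summation over repeated indices. Then
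\[
 dx=\mathsf h\,ds\,dz,\qquad
 |\nabla\phi|^2=|\nabla_z\phi|^2+\mathsf h^{-2}|\partial_\parallel\phi|^2,
\]
where $\mathsf h=|\gamma_s|(1-\kappa\cdot z)$ and $\partial_\parallel=\partial_s-(\partial_se_1\cdot e_2)\partial_\theta$.

Put $\varrho=\epsilon+\min(r,1)$. For a weight $m$, we write $f=\cO(m)$ if, for all $j,k$ and some $C=C(j,k)$,
\begin{align*}
 |\partial_{s,t,\lambda}^j\partial_z^kf|&\le\Lambda^Cm\,\varrho^{-k}
 &&\text{in the tube, in the coordinates }(s,z),\\
 |\partial_{x,t,\lambda}^jf|&\le\Lambda^Cm&&\text{for }r\ge d.
\end{align*}
These bounds multiply. They are preserved by the \emph{tangential} operators $\partial_s$, $z_a\partial_{z_{a'}}$ and $D_t$, where $D_t$ is the time derivative at fixed $(s,z)$. Outside this definition, $\partial_t$ and $\partial_\lambda$ are taken at fixed $x$; like $\nabla$, they cost a factor $\varrho^{-1}$. We use freely that $\epsilon\le\varrho$, and that $\epsilon\jx$ is bounded on sets $|x|\le C/\epsilon$.

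In the tube, $\partial_t+\nu\cdot\nabla_z$ is a combination of tangential operators, and
$\Delta=\Delta_z+\nabla_z\log\mathsf h\cdot\nabla_z+(\mathsf h^{-1}\partial_\parallel)^2$. Hence
\begin{equation}\label{tube}
\begin{gathered}
 S(U)=S_0(U)-(\kappa+i\Lambda\nu)\cdot\nabla_zU+\mathcal PU,\\
 S_0(U):=\Delta_zU+\epsilon^{-2}(1-|U|^2)U,
\end{gathered}
\end{equation}
where $\mathcal P$ is a polynomial in tangential operators with coefficients $\cO(1)$. Finally, set
\[
 W_\epsilon=W(z/\epsilon),\quad w_\epsilon=w(r/\epsilon),\quad
 \cZ_a=\chi(2r/\epsilon)\,\partial_aW_\epsilon,\quad \zeta=1-\chi(r/\epsilon).
\]
By symmetry, $\int(\cZ_a,\partial_{a'}W_\epsilon)\,dz=m_0\delta_{aa'}$, with $m_0>0$ independent of $\epsilon$.

\subsection{The Biot--Savart field}
For $\tau\ge0$ let
\[
 \mathbf v_\tau(x)=\frac12\oint\frac{d\gamma'\times(x-\gamma')}{(|x-\gamma'|^2+\tau^2)^{3/2}} .
\]

\begin{lemma}\label{bs}
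There is a vector $P(s,t,\lambda)$ with bounded derivatives such that, for $\tilde r=(r^2+\tau^2)^{1/2}\in(0,4d]$,
\[
 2\mathbf v_\tau(\gamma+z)=(2+\kappa\cdot z)\frac{Jz}{\tilde r^2}+\log\frac1{\tilde r}\,J\kappa+P+E,
\]
where $|\partial^j_{s,t,\lambda}\partial_z^kE|\le C_{j,k}\,\tilde r^{1-k}|\log\tilde r|$ in the coordinates $(s,z)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be arclength measured from $\gamma(s)$, and put $D^2=\sigma^2+\tilde r^2$. For a small fixed $\sigma_0$, the range $|\sigma|\ge\sigma_0$ contributes a smooth function of $(z,\tau)$. For $|\sigma|\le\sigma_0$, Taylor expansion in $(\sigma,z)$ gives
\begin{align*}
 \gamma'_\sigma\times(x-\gamma')&=Jz+\sigma\kappa\times z+\tfrac12\sigma^2J\kappa+O(D^3),\\
 |x-\gamma'|^2+\tau^2&=D^2-\sigma^2\kappa\cdot z+O(D^4).
\end{align*}
So the integrand of $2\mathbf v_\tau$ equals
\[
 \frac{Jz+\sigma\kappa\times z+\frac12\sigma^2J\kappa}{D^3}+\frac{3\sigma^2(\kappa\cdot z)Jz}{2D^5}+I,
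 \qquad |\partial^j_{s,t,\lambda}\partial^k_{z,\tau}I|\le CD^{-k}.
\]
The odd term integrates to zero. Up to smooth functions of $(z,\tau)$, the integrals of $D^{-3}$, $\sigma^2D^{-3}$ and $\sigma^2D^{-5}$ are $2\tilde r^{-2}$, $2\log(1/\tilde r)$ and $\frac23\tilde r^{-2}$. This produces the displayed singular terms. All that remains has $(z,\tau)$-derivatives of order $k\ge1$ bounded by $C\tilde r^{1-k}|\log\tilde r|$, also after differentiation in $(s,t,\lambda)$. It therefore has a limit $P$ at $(z,\tau)=0$, and $E$ is its difference from $P$.
\end{proof}

Off the curve, $\mathbf v_0$ is free of curl and divergence, and its periods lie in $2\pi\mathbb Z$ by Gauss's linking formula. Since $\oint d\gamma=0$, it is $O(|x|^{-3})$ at infinity, as are its derivatives. So there is a unique unimodular function $n$ with $\nabla n=i\mathbf v_0n$ and $n\to1$ at infinity. Outside a fixed ball, $n=e^{i\varphi}$ with $\varphi=\cO(\jx^{-2})$. Integrating along paths from infinity bounds all derivatives of $n$ in $r\ge d$.

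In the tube, write $n=e^{i(\theta+\Phi)}$. Lemma~\ref{bs} gives
\begin{equation}\label{Phi}
 2\nabla_z\Phi=(\kappa\cdot z)\frac{Jz}{r^2}+\log\frac1r\,J\kappa+P^\perp+E^\perp .
\end{equation}
Integrating inwards along rays, we see that $e^{i\Phi}$ has a limit on the curve, with bounded derivatives in $(s,t,\lambda)$. We now fix the frame by rotating it so that this limit is $1$. Then $\Phi$ can be taken real and single-valued, with $\Phi=\cO(r)$ for $r\ge\epsilon$.

\subsection{The ansatz}
Define
\[
 U_0=e^{i\zeta\Phi}W_\epsilon\quad(r\le d),\qquad
 U_0=\big(1-\chi(r/d)(1-w_\epsilon)\big)n\quad(r\ge2\epsilon),
\]
except that outside the fixed ball we replace $\varphi$ by $\chi(\epsilon|x|)\varphi$.

We call a smooth function $U$ an \emph{approximation of order $k\ge1$} if $U-1$ is supported in a set $|x|\le C/\epsilon$,
\begin{equation}\label{shape}
 U-U_0=\cO(\epsilon\jx^{-1}),\qquad |U|^2-|U_0|^2=\cO(\epsilon^2\varrho^{-1}\jx^{-2}),
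\end{equation}
and $S(U)=c_a\cZ_a+F$, where $c=c(s,t,\lambda)=\cO(1)$ takes values in $\R^2$ and
\begin{equation}\label{class}
 F=\cO(\epsilon^{k-1}\varrho^{-1}\jx^{-2}),\qquad (iU,F)=\cO(\epsilon^k\varrho^{-2}\jx^{-3}).
\end{equation}
Condition \eqref{shape} implies
\begin{equation}\label{basic}
 \nabla U=\cO(\varrho^{-1}\jx^{-1}),\qquad 1-|U|^2=\cO(\epsilon^2\varrho^{-2}\jx^{-2}).
\end{equation}
In the tube, put $\alpha=\zeta\arg(U/W_\epsilon)$, taking the branch of the argument close to $\zeta\Phi$. Then \eqref{shape} also gives
\begin{equation}\label{gauge}
 U=e^{i\alpha}V=W_\epsilon+\cO(\varrho),\qquad \alpha=\cO(\varrho),\qquad V=W_\epsilon+\cO(\epsilon^2/\varrho).
\end{equation}

\begin{lemma}\label{first}
$U_0$ is an approximation of order $1$, with $c=0$.
\end{lemma}

\begin{proof}
For $r\le d$, equation \eqref{tube}, $S_0(W_\epsilon)=0$ and $\zeta\Phi=\cO(\varrho)$ give $S(U_0)=\cO(\varrho^{-1})$. For $r\ge d$, the bound $S(U_0)=\cO(\jx^{-2})$ is immediate. This proves the first part of \eqref{class}, and also the second part where $r\le2\epsilon$. For $r\ge2\epsilon$ use
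\[
 (iU_0,S(U_0))=\tfrac\Lambda2\partial_t|U_0|^2+\dv(|U_0|^2\nabla\arg U_0).
\]
In the tube, $|U_0|^2=1+\cO(\epsilon^2\varrho^{-2})$ depends only on $r$, while $\partial_r\Phi=\cO(1)$ and $\dv\mathbf v_0=0$. So this expression is $\cO(\epsilon^2\varrho^{-3})$. Outside the tube it reduces to $\Delta(\chi(\epsilon|x|)\varphi)=\cO(\epsilon\jx^{-3})$.
\end{proof}

\section{Approximation to arbitrary order}

The aim of this section is the following result.

\begin{proposition}\label{approx}
For every $k\ge2$ there is a rule which assigns to each admissible curve an approximation of order $k$, and which respects admissible families. Its multiplier satisfies
\begin{equation}\label{mult}
 m_0c=\pi J\big[(\Lambda+c_*)J\kappa+P^\perp-\Lambda\nu\big]+\cO(\epsilon^{1/2}),
\end{equation}
where $c_*$ is a universal constant.
\end{proposition}

We shall use two elementary facts. For complex numbers $U,p,q$,
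\begin{equation}\label{split}
 (p,q)=(1-|U|^2)(p,q)+(U,p)(U,q)+(iU,p)(iU,q).
\end{equation}
On a planar annulus $A$ bounded by circles of radii $r_1$ and $r_2$, the Cauchy--Schwarz inequality along rays gives
\begin{equation}\label{ray}
 \int|\psi(r_1,\theta)|^2d\theta\le2\int|\psi(r_2,\theta)|^2d\theta+2\Big|\log\frac{r_2}{r_1}\Big|\int_A|\nabla\psi|^2 .
\end{equation}

\subsection{The inner inverse}
Let $\mathcal L=DS_0(W_\epsilon)$ be the planar linearised operator. On a disc $B_\delta\subset\R^2$ put
\begin{align*}
 \mathsf B_\delta(q)&=\int_{B_\delta}|\nabla q|^2-\epsilon^{-2}(1-w_\epsilon^2)|q|^2+2\epsilon^{-2}(W_\epsilon,q)^2,\\
 \mathsf n_\delta(q)&=\int_{B_\delta}|\nabla q|^2+\varrho^{-2}|q|^2+\epsilon^{-2}(W_\epsilon,q)^2 .
\end{align*}
Note that $|\mathsf B_\delta(q,q')|\le C\,\mathsf n_\delta(q)^{1/2}\mathsf n_\delta(q')^{1/2}$ for the polarised form.

\begin{lemma}\label{disc}
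Let $\delta\le4d$, with $\delta/\epsilon$ larger than a universal constant. If $q\in H^1(B_\delta)$ is orthogonal to $\cZ_1$ and $\cZ_2$, then $\mathsf B_\delta(q)\ge0$ and
\[
 \mathsf n_\delta(q)\le C\Lambda^2\Big(\mathsf B_\delta(q)+\int|q(\delta,\theta)|^2d\theta\Big).
\]
\end{lemma}

\begin{proof}
Pass to $y=z/\epsilon$ and $R=\delta/\epsilon$, and define
\[
 p_R(q)=\mathsf B_R(q)-\frac{w'(R)}{w(R)}\int_{\partial B_R}|q|^2\le\mathsf B_R(q).
\]
Since $\mathcal L(iW)=0$, adding a real multiple of $iW$ to $q$ does not change $p_R$. Write $q=W\psi$ with $\psi=g+if$. Integration by parts and the equation for $w$ give
\begin{equation}\label{mono}
\begin{split}
 p_R(q)-p_{R_0}(q)&=\int_{R_0<|y|<R}w^2\big(|\nabla\psi|^2+4|y|^{-2}gf_\theta+2w^2g^2\big)\\
 &\ge C^{-1}\int_{R_0<|y|<R}|\nabla\psi|^2+g^2
\end{split}
\end{equation}
for all large $R_0$. Fix such an $R_0$. Then $p_R$ is nondecreasing in $R\ge R_0$.

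We claim that $\|q\|^2_{H^1(B_{R_0})}\le Cp_R(q)$ for all large $R$, provided that $q$ is also orthogonal to $\chi(2|y|)iW$. If not, there are $R_j\to\infty$ and such functions $q_j$ with $\|q_j\|_{H^1(B_{R_0})}=1$ and $p_{R_j}(q_j)\le1/j$. By \eqref{mono}, a subsequence converges weakly in $H^1_{\rm loc}$ to some $q$ with $\int_{|y|>R_0}|\nabla\psi|^2+g^2<\infty$. By lower semicontinuity, $p_R(q)\le0$ for every $R\ge R_0$. Also $q\neq0$, since otherwise $p_{R_0}(q_j)\to1$.

Write $q=if_0W+q_1$, where $f_0(|y|)$ is the angular mean of $f$. The rotation and reflection symmetries of $p_R$ give
\[
 p_R(q)=\int_{B_R}w^2|f_0'|^2+p_R(q_1).
\]
By Poincar\'e's inequality on circles, $q_1$ satisfies the hypothesis of (B). Let $R\to\infty$ along radii for which the boundary term of $q_1$ tends to zero. Then (B) shows that $f_0$ is constant and that $q_1$ is a combination of $\partial_1W,\partial_2W$. The three orthogonality conditions force $q=0$, a contradiction.

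Now let $q$ be as in the lemma. As $iW$ is orthogonal to $\cZ_1,\cZ_2$, the claim applies to $q-i\beta W$ for a suitable real $\beta$. Together with \eqref{mono} it gives
\[
 \|q-i\beta W\|_{H^1(B_{R_0})}^2+\int_{R_0<|y|<R}|\nabla\psi|^2+g^2\le Cp_R(q).
\]
Finally, \eqref{ray} with $r_2=R$ bounds $\int|\psi|^2d\theta$ on every circle between $R_0$ and $R$. This controls both $\beta$ and $\int|q|^2|y|^{-2}$ over the annulus, with a loss of at most $(\log R)^2$.
\end{proof}

\begin{lemma}\label{inner}
Suppose that $F=\cO(\epsilon^{k-1}/\varrho)$ and $(iW_\epsilon,F)=\cO(\epsilon^k/\varrho^2)$ in the tube. Then there are $q$ and $c'=\cO(\epsilon^{k-1})$ such that, for $r\le2d$,
\[
 \mathcal Lq+F=c'_a\cZ_a,\qquad q=\cO(\epsilon^k),\qquad (W_\epsilon,q)=\cO(\epsilon^{k+1}/\varrho).
\]
\end{lemma}

\begin{proof}
By linearity take $k=0$. By \eqref{split}, $|\int(F,q')\,dz|\le\Lambda^C\mathsf n_{4d}(q')^{1/2}$. Apply Lemma~\ref{disc} and the Lax--Milgram theorem on the orthogonal complement of $\cZ_1,\cZ_2$ in $H^1_0(B_{4d})$. This gives a solution with $\mathsf n_{4d}(q)\le\Lambda^C$, and testing with $\cZ_a$ gives $|c'|\le\Lambda^C/\epsilon$. The solution operator does not depend on $(s,t,\lambda)$, so it only remains to estimate derivatives in $z$.

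For bounded $r/\epsilon$, use interior regularity in $y=z/\epsilon$. On an annulus $r\simeq R\epsilon$ with $R$ large, write $q=W_\epsilon(g/R+if)$ and use the variable $\tilde y=z/(R\epsilon)$. With $A=\Delta+2\nabla\log w_\epsilon\cdot\nabla$ in this variable, the equation becomes
\[
 Af+\frac{2g_\theta}{R|\tilde y|^2}=F_2,\qquad
 R^{-2}Ag-2w_\epsilon^2g-\frac{2f_\theta}{R|\tilde y|^2}=F_1,
\]
where each derivative of $F_1,F_2$ is bounded by some $\Lambda^C$. We show by induction, on shrinking annuli, that
\[
 \|f\|_{H^{m+1}}+\|g\|_{H^m}+R^{-1}\|g\|_{H^{m+1}}\le\Lambda^C .
\]
The case $m=0$ is the bound on $\mathsf n_{4d}(q)$. Given the case $m$, the first equation bounds $f$ in $H^{m+2}$. Now differentiate the second equation $m+1$ times and test it with $\partial^{m+1}g$ times a squared cutoff. This bounds $\|g\|_{H^{m+1}}+R^{-1}\|g\|_{H^{m+2}}$. Sobolev embedding finishes the proof.
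\end{proof}

\subsection{The outer inverse}

\begin{lemma}\label{outer}
Let $G=\cO(\epsilon^k\varrho^{-1}\jx^{-3})$ be real and supported in $|x|\le C/\epsilon$. Then there is a real $f$, supported in $|x|\le C'/\epsilon$, such that $f,\nabla f,f_t=\cO(\epsilon^k\jx^{-1})$ and
\[
 \Delta f-\tfrac12\epsilon^2\Lambda^2f_{tt}=G+\cO(\epsilon^{k+2}\varrho^{-1}\jx^{-3}).
\]
\end{lemma}

\begin{proof}
Take $k=0$. At each time solve $\Delta f_1=G$ in the tube, with zero boundary values. Put $\|u\|_{(m)}=\sum_{j\le m}\|\varrho^j\nabla^ju\|_{L^2}$. If $u$ vanishes on the boundary of the tube, then
\[
 \|u\|_{H^1}+\|\nabla^2u\|_{(m)}\le C_m\|\Delta u\|_{(m)} .
\]
For $m=0$ this is the usual $H^2$ estimate. For larger $m$, apply local elliptic estimates to $u$ minus an affine function on balls of radius comparable to $\varrho$, and sum over a cover of bounded overlap.

Derivatives in $(s,t,\lambda)$ at fixed $z$ preserve the boundary condition. Their commutators with $\Delta$ are spatial operators of second order with smooth, bounded coefficients. Since $\|\varrho^{-1}\|_{L^2}^2\le C\Lambda$ on the tube, induction gives $\|\nabla^2\partial^j_{s,t,\lambda}f_1\|_{(m)}\le\Lambda^C$ for all $j,m$. Sobolev's inequality in the variables $(s,z/\varrho)$, on each region where $\varrho$ is of fixed dyadic size, gives $\nabla^2f_1=\cO(\varrho^{-1})$. Integrating inwards along rays, we get $f_1,\nabla f_1=\cO(1)$. Hence $\partial_tf_1=\cO(1)$ and $\partial_t^2f_1=\cO(\varrho^{-1})$.

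The function $G_2=G-\Delta(\chi(r/d)f_1)$ vanishes for $r\le d$. So all its derivatives in $(x,t,\lambda)$ are bounded by $\Lambda^C\jx^{-3}$. Extend it to negative times by (C), and set
\[
 f_2(x,t)=-\int\frac{G_2\big(x',t-\epsilon\Lambda|x-x'|/\sqrt2\big)}{4\pi|x-x'|}\,dx' .
\]
This retarded potential solves the wave equation with source $G_2$, and it vanishes for $|x|\ge C'/\epsilon$. Derivatives fall on $G_2$, and
\[
 \int_{|x'|\le C/\epsilon}\frac{\langle x'\rangle^{-3}}{|x-x'|}\,dx'\le C\Lambda\jx^{-1}.
\]
Thus $f=\chi(r/d)f_1+f_2$ has the stated properties.
\end{proof}

\subsection{Proof of Proposition \ref{approx}}
By Lemma~\ref{first}, for the existence part it suffices to pass from order $k\ge1$ to order $k+1$. For $\psi=g+if$ we have
\begin{equation}\label{exp}
\begin{split}
 e^{-\psi}S(e^\psi U)={}&S(U)+(i\Lambda\psi_t+\Delta\psi+\partial_j\psi\,\partial_j\psi)U\\
 &+2\partial_j\psi\,\partial_jU-\epsilon^{-2}(e^{2g}-1)|U|^2U .
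\end{split}
\end{equation}

\smallskip\noindent\emph{Inner step.}
By \eqref{gauge} and \eqref{class}, Lemma~\ref{inner} applies to $e^{-i\alpha}F$. Multiply its solution by $\chi(r/d)$ and call the result $q$. Write $q=ifW_\epsilon+v$, where
\[
 f=(iW_\epsilon,q)=\cO(\epsilon^k),\qquad
 v=(1-w_\epsilon^2)q+(W_\epsilon,q)W_\epsilon=\cO(\epsilon^{k+1}/\varrho).
\]
Put $U'=e^{i(\alpha+f)}(V+v)$ in the tube, and $U'=U$ elsewhere. Then $U'$ satisfies \eqref{shape}.

We compute modulo $\cO(\epsilon^k/\varrho)$, a class which contains $\cO(\epsilon^{k+1}/\varrho^2)$. By \eqref{tube} and \eqref{gauge},
\[
 S(V+v)-S(V)\equiv\mathcal Lv,
\]
because the other terms have size $|v|/\varrho$ or $\epsilon^{-2}|v|(|V-W_\epsilon|+|v|)$. Next apply \eqref{exp} with $\psi=i(\alpha+f)$ and with $\psi=i\alpha$. Terms which contain a derivative of $\alpha$ together with $f$ or $v$ are negligible, since $\nabla\alpha,\alpha_t=\cO(1)$. So are $\Lambda f_t$, $|\nabla f|^2$ and $(\Delta-\Delta_z)f$. In the two surviving terms we may replace $V+v$ by $W_\epsilon$, and they become
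\[
 i(\Delta_zf)W_\epsilon+2i\nabla_zf\cdot\nabla_zW_\epsilon=\mathcal L(ifW_\epsilon).
\]
Therefore $e^{-i(\alpha+f)}S(U')\equiv e^{-i\alpha}S(U)+\mathcal Lq$.

The cutoff commutator in $\mathcal Lq$ is $\cO(\epsilon^k)$. On the support of $\cZ_a$ we have $\alpha=0$ and $(e^{if}-1)\cZ_a=\cO(\epsilon^k/\varrho)$. Hence $S(U')=(c+c')_a\cZ_a+F'$, where $F'$ differs from $e^{if}(1-\chi(r/d))F$ by a term $\cO(\epsilon^k/\varrho)$ supported in the tube. Dropping the primes, we have reached $S(U)=c_a\cZ_a+F$ with
\begin{equation}\label{half}
 F=\cO(\epsilon^{k-1}\jx^{-2}),\qquad (iU,F)=\cO(\epsilon^k\varrho^{-1}\jx^{-3}).
\end{equation}

\smallskip\noindent\emph{Outer step.}
Put $E_1=(U,F)$ and $E_2=(iU,F)$, so that $F=(E_1+iE_2)U+(1-|U|^2)F$. By \eqref{half}, Lemma~\ref{outer} applies to $G=-E_2-\frac12\epsilon^2\Lambda\partial_tE_1$. Let $f$ be its solution, and set
\[
 g=\tfrac12\epsilon^2(E_1-\Lambda f_t)=\cO(\epsilon^{k+1}\jx^{-2}),\qquad
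 \psi=g+if,\qquad U'=e^\psi U .
\]
Again \eqref{shape} persists. In \eqref{exp}, the choice of $g$ and $f$ gives
\begin{gather*}
 E_1-\Lambda f_t-2\epsilon^{-2}g=0,\\
 E_2+\Lambda g_t+\Delta f=\cO(\epsilon^{k+2}\varrho^{-1}\jx^{-3}).
\end{gather*}
We check the remaining terms of $e^{-\psi}(S(U')-c_a\cZ_a)$ against \eqref{class} at order $k+1$, using \eqref{basic}.
\begin{itemize}
\item The terms $(1-|U|^2)F$, $(1-e^{-\psi})c_a\cZ_a$ and $2i(\nabla g\cdot\nabla f)U$ are $\cO(\epsilon^{k+1}\varrho^{-2}\jx^{-3})$.
\item The real coefficients of $U$, namely $\Delta g$, $|\nabla g|^2-|\nabla f|^2$ and $\epsilon^{-2}(2g-(e^{2g}-1)|U|^2)$, are $\cO(\epsilon^k\varrho^{-1}\jx^{-2})$.
\item The term $2\partial_j\psi\,\partial_jU$ is $\cO(\epsilon^k\varrho^{-1}\jx^{-2})$. Its product with $iU$ is
\[
 2\nabla g\cdot(iU,\nabla U)+\nabla f\cdot\nabla|U|^2=\cO(\epsilon^{k+1}\varrho^{-2}\jx^{-3}).
\]
\end{itemize}
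Thus $U'$ is an approximation of order $k+1$. Each operation was prescribed by the curve at the given value of $\lambda$.

\smallskip\noindent\emph{The multiplier.}
Let $k\ge2$ and $\ell=\epsilon^{1/2}$. We integrate $(S(U),\nabla_zU)$ over the normal disc $B_\ell$, using $\nabla_zU=\nabla W_\epsilon+\cO(1)$. From $S(U)=c_a\cZ_a+F$, the integral equals $m_0c+\cO(\epsilon)$.

We compute it again from \eqref{tube}. The term $\mathcal PU=\cO(1)$ contributes $\cO(\ell)$. For a universal constant $c_W$,
\begin{align*}
 \int_{B_\ell}(\partial_aU,\partial_{a'}U)&=\pi\delta_{aa'}\big(\log(\ell/\epsilon)+c_W\big)+\cO(\ell),\\
 \int_{B_\ell}(i\partial_1U,\partial_2U)&=\pi+\cO(\ell).
\end{align*}
So the first-order term contributes $-\pi(\log(\ell/\epsilon)+c_W)\kappa-\pi\Lambda J\nu+\cO(\ell)$. With $e_r=z/r$, the stress tensor identity gives
\[
 \int_{B_\ell}(S_0(U),\nabla_zU)=\int_{\partial B_\ell}(\partial_rU,\nabla_zU)-\Big(\frac{|\nabla_zU|^2}2+\frac{(1-|U|^2)^2}{4\epsilon^2}\Big)e_r .
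\]
On this circle the potential is $\cO(1)$, and $\nabla_zU=in(Je_r/\ell+\nabla_z\Phi)+\cO(\ell)$ by \eqref{shape}. So the integrand equals
\[
 -\frac{e_r}{2\ell^2}+\frac{J\nabla_z\Phi}{\ell}+\cO(1).
\]
By \eqref{Phi}, its integral is $\pi J[(\log\frac1\ell+\frac12)J\kappa+P^\perp]+\cO(\ell)$. Adding the contributions gives \eqref{mult}, with $c_*=c_W+\frac12$. \qed

\section{The curve equation in a graph gauge}

From now on we use the rule of Proposition~\ref{approx} with $k=102$, and we choose the curve so that $c$ is negligible. For functions of $(s,t)$, write $f=O_\infty(m)$ if $\|f\|_{C^j}\le C_jm$ for every $j$.

\begin{proposition}\label{curve}
There is a curve $\gamma=\gamma^0+O_\infty(1/\Lambda)$ whose approximation $U$ satisfies
\begin{equation}\label{res}
 S(U)=\cO(\epsilon^{100}\jx^{-2}).
\end{equation}
Moreover, let $t_0\in[0,T]$ and let $Y:\T\to\R^2$ satisfy $Y=\cO(1)$. Then there is a smooth $\Xi$ on $\R^3\times[0,T]$, supported in $|x|\le C/\epsilon$, such that
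\begin{gather}
 \sup_t\|DS(U)\Xi\|_{L^2}\le\epsilon^{40},\label{jac1}\\
 |\Xi|\le\Lambda^C\epsilon^{-1/8}\varrho^{-1}\jx^{-1},\qquad
 |(U,\Xi)|\le\Lambda^C\epsilon^{15/8}\varrho^{-3}\jx^{-2},\label{jac2}\\
 |\Xi+Y\cdot\nabla W_\epsilon|\le\Lambda^C\epsilon^{-1/8}\quad\text{in the tube at time }t_0.\label{jac3}
\end{gather}
These estimates are uniform in $t_0$, and depend on $Y$ only through the bounds on its derivatives.
\end{proposition}

\subsection{Hamiltonian form}
Let $\tau=\epsilon^\mu$, where $\mu\in(0,\frac12)$ is a small constant fixed below. Put
\[
 a_\epsilon=1-\mu+c_*/\Lambda,\qquad
 \mathcal V=a_\epsilon J\kappa+2\Lambda^{-1}\mathbf v_\tau(\gamma).
\]
Lemma~\ref{bs} at $z=0$ gives $\Lambda\mathcal V=(\Lambda+c_*)J\kappa+P+\cO(\tau)$. Hence \eqref{mult} reads
\begin{equation}\label{mult2}
 m_0c=\pi\Lambda J(\mathcal V-\gamma_t)^\perp+\cO(\tau).
\end{equation}
Under a variation $Y$ of the curve, $\oint A\cdot d\gamma$ varies by $\int\operatorname{curl}A\cdot(Y\times\gamma_s)\,ds$, and length varies by $\int J\kappa\cdot(Y\times\gamma_s)\,ds$. Therefore $\int\mathcal V\cdot(Y\times\gamma_s)\,ds$ is the first variation of
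\[
 \mathcal H(\gamma)=a_\epsilon\int|\gamma_s|\,ds+\frac1{2\Lambda}\oint\!\!\oint\frac{d\gamma\cdot d\gamma'}{(|\gamma-\gamma'|^2+\tau^2)^{1/2}} .
\]

In tubular coordinates about $\gamma^0$, replace $z$ by
\[
 \xi=\big(z_1-\tfrac12\kappa_1z_1^2-\kappa_2z_1z_2,\ z_2\big).
\]
This gives a chart $x=\Psi_t(s,\xi)$ with Jacobian $1$. Its velocity field $\partial_t\Psi_t\circ\Psi_t^{-1}$ is divergence-free on a solid torus. By the radial homotopy formula, it equals $\operatorname{curl}A_t$ for a smooth field $A_t$.

We look for the curve as a graph $\gamma=\Psi_t(s,\xi(s,t))$. Define $\mathcal E(\xi)$ by
\[
 \mathcal E(\xi)\cdot\eta=(\gamma_t-\mathcal V)\cdot(D_\xi\Psi\,\eta\times\gamma_s),\qquad\eta\in\R^2 .
\]
For small $\xi$, this is $(\gamma_t-\mathcal V)^\perp$ multiplied by a smooth invertible matrix. Because the Jacobian is $1$,
\[
 \mathcal E(\xi)=J\xi_t-\cG(t,\xi),
\]
where $\cG$ is the $L^2$ gradient in $\xi$ of $\mathcal H(\gamma)-\oint A_t\cdot d\gamma$. Since $\gamma^0$ solves \eqref{bf}, we have $\cG(t,0)=O_\infty(1/\Lambda)$.

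The nonlocal energy behaves like a local Lagrangian of first order. To see this, put $p=\gamma_s$, $T_hp=p(\cdot+h)$ and $M_hp=\int_0^1T_{\sigma h}p\,d\sigma$. With $\omega_h=h^2/(h^2+\tau^2)\in[0,1]$, the nonlocal part of $\mathcal H$ is
\begin{equation}\label{avg}
 \int_{-L/2}^{L/2}\frac{dh}{\Lambda(h^2+\tau^2)^{1/2}}\int_\T\frac{p\cdot T_hp}{2(\omega_h|M_hp|^2+1-\omega_h)^{1/2}}\,ds .
\end{equation}
For $\xi$ small in $C^1$, embeddedness bounds $|M_hp|$ from below. So the inner integrand is a smooth function of $(p,T_hp,M_hp)$, with bounds independent of $h$ and $\tau$. The measure in $h$ has total mass $2\mu+O(1/\Lambda)$. The operators $T_h$, $M_h$ and their adjoints commute with $\partial_s,\partial_t$ and have norm at most one on $L^2$ and $L^\infty$.

Two consequences follow. First, $\cG=\cG_0-\partial_s\cG_1$, where $\cG_0$ and $\cG_1$ obey the same chain rule and product estimates as smooth functions of $(s,t,\xi,\xi_s)$, uniformly in $\epsilon$. Second, the Hessian $\cS=D_\xi\cG$ is symmetric and bounded as a form on $H^1(\T)$. So is its time derivative, as long as $\xi_t$ is bounded in $C^1$. The Hessian of $|\gamma_s|$ in $\xi_s$ is the identity at $\xi=0$, while \eqref{avg} contributes at most $C(\mu+1/\Lambda)\|\eta\|^2_{H^1}$ with $C$ independent of $\mu$. We can therefore fix $\mu$ so that, for $\xi$ small in $C^1$,
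\begin{equation}\label{garding}
 \langle\cS\eta,\eta\rangle\ge\tfrac14\|\eta\|_{H^1}^2-C\|\eta\|_{L^2}^2 .
\end{equation}

\subsection{Energy estimates}
Let $\Pi$ be the projection onto Fourier modes of frequency at most $1/\epsilon$.

\begin{lemma}\label{galerkin}
Let $t_0\in[0,T]$, and let $f$ and $\xi_0=\Pi\xi_0$ be $O_\infty(1/\Lambda)$. Then the ordinary differential equation
\begin{equation}\label{ode}
 J\xi_t=\Pi\big(\cG(t,\xi)+f\big),\qquad \xi(t_0)=\xi_0,
\end{equation}
has a solution $\xi=O_\infty(1/\Lambda)$ on $[0,T]$. Two such solutions satisfy
\[
 \sup_t\|\xi-\xi'\|_{H^1}\le C\big(\|\xi_0-\xi_0'\|_{H^1}+\sup_t\|f-f'\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Suppose that $\eta=\Pi\eta$ solves $J\eta_t=\Pi(\cS\eta+g)$, where $\cS(t)$ has the properties just listed. For large $C_1$, the quantity $e(\eta)=\langle\cS\eta,\eta\rangle+C_1\|\eta\|^2_{L^2}$ is comparable to $\|\eta\|_{H^1}^2$. Since $J$ is skew,
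\[
 \langle\cS\eta,\eta_t\rangle=-\langle\cS\eta,J\Pi g\rangle,\qquad
 \langle\eta,\eta_t\rangle=\langle\cS\eta+g,J\eta\rangle .
\]
Therefore
\begin{equation}\label{en}
 \Big|\frac{d}{dt}e(\eta)\Big|\le C\big(e(\eta)+\|g\|_{H^1}^2\big).
\end{equation}
The difference of two solutions of \eqref{ode} solves such an equation, with $\cS$ averaged over the segment joining them. So the difference estimate follows once the solutions are known to be $O_\infty(1/\Lambda)$.

To prove that, put $|\xi|_m=\sum_{j+2k\le m}\|\partial_s^j\partial_t^k\xi(t)\|_{L^2}$. Fix an odd $N\ge5$, and work on an interval where $|\xi|_N$ is below a small constant. Move $\cG(t,0)$ into $f$. For $(j,k)\neq(0,0)$, the chain rule gives
\[
 \partial_s^j\partial_t^k\big(\cG(t,\xi)-\cG(t,0)\big)=\cS\,\partial_s^j\partial_t^k\xi+R_0-\partial_sR_1 .
\]
Each term of $R_0,R_1$ vanishes at $\xi=0$, and it involves only derivatives $\partial_s^{j'}\partial_t^{k'}(\xi,\xi_s)$ with $j'\le j$, $k'\le k$ and $(j',k')\ne(j,k)$. Estimate the factor of highest weight $j'+2k'$ in $L^2$. The other factors have weight at most $(N+1)/2$, even after two more $s$-derivatives, so they are bounded in $L^\infty$ by $C|\xi|_N$. For $j+2k<N$ we obtain
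\begin{equation}\label{rem}
 \|R_i\|_{L^2}\le C|\xi|_{j+2k},\qquad\text{and}\qquad
 \|R_i\|_{H^2}\le C|\xi|_{2k+1}\ \text{ if }j=0 .
\end{equation}

For $j\ge1$, pair the differentiated equation with $\partial_s^j\partial_t^k\xi$, and integrate by parts once in the time derivative term. By \eqref{garding} and \eqref{rem},
\[
 \|\partial_s^{j+1}\partial_t^k\xi\|_{L^2}\le C\big(\|\partial_s^{j-1}\partial_t^{k+1}\xi\|_{L^2}+|\xi|_{j+2k}+\Lambda^{-1}\big).
\]
This trades two space derivatives for one time derivative. By induction on the weight, and on $j$ at fixed weight,
\[
 |\xi|_N^2\le C(E+\Lambda^{-2}),\qquad E:=\sum_{2k<N}e(\partial_t^k\xi).
\]
Now apply \eqref{en} to $\eta=\partial_t^k\xi$. For $k=0$ use the Hessian averaged between $0$ and $\xi$, and for $k\ge1$ use the second bound in \eqref{rem}. We get $|E'|\le C(E+\Lambda^{-2})$. At $t_0$, the equation expresses the time derivatives recursively through the data, so $|\xi|_N\le C/\Lambda$ there. Gronwall's inequality and continuity extend this bound to $[0,T]$ for small $\epsilon$.
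\end{proof}

\subsection{Proof of Proposition \ref{curve}}
By \eqref{mult2}, for admissible graphs we can write
\[
 c=\Lambda\mathsf M\big(\mathcal E(\xi)-\mathcal R(\xi)\big),\qquad \mathcal R(\xi)=\cO(\tau),
\]
where the matrix $\mathsf M$ and its inverse have bounded derivatives. The bound on $\mathcal R$ includes derivatives in $\lambda$. Suppose that $\xi,\xi'=O_\infty(1/\Lambda)$ and $\xi'-\xi=O_\infty(\epsilon^\beta)$ with $\beta\ge0$. Then the family
\begin{equation}\label{segment}
 \xi+\lambda\epsilon^{-\beta}(\xi'-\xi),\qquad0\le\lambda\le\epsilon^\beta,
\end{equation}
is admissible. Integrating in $\lambda$ gives $\mathcal R(\xi')-\mathcal R(\xi)=\cO(\epsilon^{\beta+\mu})$.

Start from $\xi^0=0$. Let $\xi^{j+1}$ solve \eqref{ode} with $f=\mathcal R(\xi^j)$ and zero data at time $0$. Each iterate is $O_\infty(1/\Lambda)$. If $\xi^j-\xi^{j-1}=O_\infty(\epsilon^\beta)$, then Lemma~\ref{galerkin} bounds $\xi^{j+1}-\xi^j$ by $\Lambda^C\epsilon^{\beta+\mu}$ in $L^\infty_tH^1$. Since all higher norms are bounded, interpolation gives
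\[
 \xi^{j+1}-\xi^j=O_\infty(\epsilon^{\beta+\mu/2}).
\]
After finitely many steps we reach a solution $\xi$ of \eqref{ode} with $f=\mathcal R(\xi)+O_\infty(\epsilon^{102})$. All derivatives of $\cG+f$ are bounded, so $(1-\Pi)(\cG+f)$ is smaller than any power of $\epsilon$. Hence $c=\cO(\epsilon^{101})$, and \eqref{res} follows from \eqref{class}.

To construct $\Xi$, let $\mathsf A(s)$ be the invertible matrix $\eta\mapsto(D_\xi\Psi\,\eta)^\perp$ at time $t_0$. Run the same iteration starting from $\xi$, now with the data
\[
 \xi(t_0)+\epsilon^{50}\,\Pi(\mathsf A^{-1}Y)\qquad\text{at time }t_0 .
\]
The first iterate differs from $\xi$ by at most $\Lambda^C\epsilon^{50}$ in $L^\infty_tH^1$. By interpolation, the difference is $O_\infty(\epsilon^\beta)$ with $\beta=50-\frac18$, and the later increments are smaller. We obtain a graph $\xi'=\xi+O_\infty(\epsilon^\beta)$ whose approximation also satisfies \eqref{res}.

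Let $U_\lambda$ be the approximation attached to the family \eqref{segment}, and put
\[
 \Xi=\epsilon^{-1/8}\partial_\lambda U_\lambda\big|_{\lambda=0}.
\]
The bounds \eqref{jac2} follow from \eqref{shape} and \eqref{basic}. In the tube, $\partial_\lambda U=-(\partial_\lambda\gamma)^\perp\cdot\nabla W_\epsilon+\cO(1)$. At time $t_0$ we have $(\partial_\lambda\gamma)^\perp=\epsilon^{1/8}\mathsf A\Pi\mathsf A^{-1}Y$, which equals $\epsilon^{1/8}Y$ up to any power of $\epsilon$. This gives \eqref{jac3}.

Finally, $\|S(U_\lambda)\|_{L^2}\le\Lambda^C\epsilon^{100}$ at both ends of the segment, and $\|\partial_\lambda^2S(U_\lambda)\|_{L^2}\le\Lambda^C\epsilon^{-2}$ along it. By Taylor's formula,
\[
 \|DS(U)\Xi\|_{L^2}\le\Lambda^C\epsilon^{-1/8}(\epsilon^{100-\beta}+\epsilon^{\beta-2})\le\epsilon^{40}.
\]
This proves \eqref{jac1}. \qed

\section{Linear theory around the approximation}

Let $U$ be given by Proposition~\ref{curve}. Write $DS(U)\phi=i\Lambda\phi_t-H\phi$, where
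\[
 H\phi=-\Delta\phi-\epsilon^{-2}(1-|U|^2)\phi+2\epsilon^{-2}(U,\phi)U .
\]
Norms without a subscript are $L^2$ norms.

\begin{theorem}\label{linear}
Let $T'\le T$, and let $\phi\in C^\infty([0,T'];H^\infty(\R^3))$ satisfy $\phi(0)=0$. Put $F=i\Lambda\phi_t-H\phi$. Then, for small $\epsilon$,
\[
 \sup_t\|\phi\|_{H^1}\le\epsilon^{-7}\sup_t\|F\|_{H^1}.
\]
\end{theorem}

We denote these two suprema by $M$ and $M_F$.

\subsection{The quadratic form in a moving frame}
Let $X$ be the velocity field $\partial_t(\gamma+z_ae_a)$, multiplied by $\chi(r/d)$. Its derivatives are bounded uniformly in $\epsilon$. In this section $D_t=\partial_t+X\cdot\nabla$, which agrees with the earlier $D_t$ for $r\le d$. Write $\Theta=\arg U$ for $r\ge2\epsilon$. Define $\vartheta=D_t\alpha$ for $r\le d$ and $\vartheta=D_t\Theta$ for $r\ge2\epsilon$; the two definitions agree where both apply. Put
\[
 \mathcal D=D_t+\tfrac12\dv X-i\vartheta,\qquad
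 \mathcal B=H+i\Lambda(\mathcal D-\partial_t).
\]
Then $\mathcal B$ is a symmetric spatial operator, and $i\Lambda\mathcal D\phi=\mathcal B\phi+F$. With $j(\phi)=(i\phi,\nabla\phi)$, its quadratic form is
\begin{equation}\label{B}
\begin{split}
 B(\phi)=\int|\nabla\phi|^2&-\epsilon^{-2}(1-|U|^2)|\phi|^2+2\epsilon^{-2}(U,\phi)^2\\
 &-\Lambda X\cdot j(\phi)+\Lambda\vartheta|\phi|^2 .
\end{split}
\end{equation}
Let $\dot B(\phi)$ be the time derivative of $B$ along the \emph{frozen} field through $\phi$, that is, along the solution of $\mathcal D\phi=0$. Since $\langle\mathcal B\phi,i\mathcal B\phi\rangle=0$, the function in Theorem~\ref{linear} satisfies
\begin{equation}\label{dB}
 \frac d{dt}B(\phi)=\dot B(\phi)-\frac2\Lambda B(\phi,iF)\le\dot B(\phi)+C\epsilon^{-2}MM_F .
\end{equation}

We divide space at the radius $\delta=\Lambda^{-p}$, with $p$ to be chosen. Until then, constants written $C$ do not depend on $p$, and those written $C_p$ may. Set
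\[
 \phi=\mathsf h^{-1/2}e^{i\alpha}q\quad(r\le\delta),\qquad
 \phi=e^{i\Theta}\psi,\quad\psi=g+if\quad(r\ge\delta).
\]
Both regions are transported by $X$. For a frozen field, $D_tq=0$ and $D_t\psi=-\frac12(\dv X)\psi$.

Define the translation modes
\[
 Z_a=\chi(2r/\delta)\,e^{-i\alpha}(1-\tfrac12\kappa\cdot z)\,\partial_{z_a}U
 =\chi(2r/\delta)\big(\partial_aW_\epsilon+\cO(1)\big).
\]
We have $\int(\cZ_a,Z_{a'})\,dz=m_0\delta_{aa'}+\cO(\epsilon)$. So there is a unique decomposition
\[
 q=b_a(s)Z_a+q^\circ,\qquad \int(\cZ_a,q^\circ)\,dz=0\quad\text{for all }s\text{ and }a.
\]
Write $\phi=\phi^b+\phi^\circ$ accordingly, where $\phi^b$ is supported in $r\le\delta$. Our norm is
\[
 \cN=\int_\T\mathsf B_\delta(q^\circ)\,ds+\iint_{r<\delta}|\partial_sq|^2\,dz\,ds+\int_{r>\delta}|\nabla\psi|^2+\epsilon^{-2}g^2 .
\]
Its first term is nonnegative by Lemma~\ref{disc}. Differentiating in $s$ the relation which defines $b$ gives
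\begin{equation}\label{bs2}
 \|b_s\|\le C(\cN^{1/2}+\|b\|).
\end{equation}

Hardy's inequality outside a ball and Poincar\'e's inequality inside it bound $\psi/\jx$ in $L^2(r>d)$, and the trace of $\psi$ on $r=d$, by $C\cN^{1/2}$. Continue inwards with \eqref{ray}, and then apply Lemma~\ref{disc}, noting that $q^\circ=q$ on $r=\delta$. We find
\begin{equation}\label{hardy}
\begin{gathered}
 \int_{r>\delta}\frac{|\psi|^2}{\jx^2}\le C\cN,\qquad
 \iint_{r=\delta}|\psi|^2\,d\theta\,ds\le C\Lambda\cN,\\
 \int_\T\mathsf n_\delta(q^\circ)\,ds\le C\Lambda^3\cN .
\end{gathered}
\end{equation}
Together with \eqref{ray} and \eqref{gauge}, these give
\begin{equation}\label{perp}
 \|\varrho^{-1}\jx^{-1}\phi^\circ\|+\epsilon^{-1}\|(U,\phi^\circ)\|\le\Lambda^C\cN^{1/2}.
\end{equation}

\subsection{Coercivity up to the displacement}

\begin{lemma}\label{coercive}
If $p$ is large enough, then
\[
 B(\phi)\ge C^{-1}\cN-\Lambda^{C_p}\|b\|^2,\qquad
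 |\dot B(\phi)|\le C\cN+\Lambda^{C_p}\|b\|^2 .
\]
\end{lemma}

\begin{proof}
\emph{The exterior.}
For $r>\delta$, the integrand in \eqref{B} is exactly
\[
 |\nabla\psi|^2+2\epsilon^{-2}|U|^2g^2+\mathbf a\cdot j(\psi)+\mathsf e|\psi|^2,
\]
where $\mathbf a=2\nabla\Theta-\Lambda X$ and
\[
 \mathsf e=|\nabla\Theta|^2+\Lambda\Theta_t-\epsilon^{-2}(1-|U|^2)=\frac{\Delta|U|}{|U|}-\operatorname{Re}\frac{S(U)}U .
\]
Along a frozen field, the derivative of its integral is the integral of
\begin{align*}
 &-2\partial_jX_k(\partial_j\psi,\partial_k\psi)-\nabla\dv X\cdot(\psi,\nabla\psi)\\
 &\qquad+2\epsilon^{-2}(D_t|U|^2)g^2+\mathbf a'\cdot j(\psi)+(D_t\mathsf e)|\psi|^2,
\end{align*}
with $\mathbf a'=D_t\mathbf a-(\mathbf a\cdot\nabla)X$. By \eqref{hardy}, the first three terms contribute at most $C\cN$.

By \eqref{basic} and \eqref{res}, $|\mathsf e|+|D_t\mathsf e|\le\Lambda^{C_p}\epsilon^2\jx^{-2}$. So the terms containing $\mathsf e$ are $o(1)\cN$. The fields $\mathbf a,\mathbf a'$ and their divergences are bounded by $\Lambda^{C_p}\jx^{-1}$. Write $j(\psi)=2g\nabla f-\nabla(fg)$ and integrate the last term by parts. Every resulting term contains an undifferentiated $g$, and
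\[
 \|g\|\le\epsilon\cN^{1/2},\qquad
 \|g\|_{L^2(r=\delta)}^2\le C\|g\|\big(\|\nabla g\|+\delta^{-1}\|g\|\big)\le C\epsilon\cN .
\]
By \eqref{hardy}, the terms containing $j(\psi)$ are $o(1)\cN$ as well.

\smallskip\noindent\emph{The tube: longitudinal terms.}
Put $\tilde q=e^{i\alpha}q$. For $r<\delta$, the integrand in \eqref{B} with respect to $dz\,ds$ is
\[
 \mathsf h^{-2}|\partial_\parallel q|^2+\mathsf b(q)+\mathsf r(q),
\]
where
\begin{align*}
 \mathsf b(q)={}&|\nabla_z\tilde q|^2-\epsilon^{-2}(1-|U|^2)|\tilde q|^2+2\epsilon^{-2}(U,\tilde q)^2\\
 &-\Lambda\nu\cdot(i\tilde q,\nabla_z\tilde q)+\tfrac12\kappa\cdot\nabla_z|\tilde q|^2 .
\end{align*}
The remainder $\mathsf r(q)$ is a sum of products of $q$ with $q$, $\partial_sq$ or $z_a\partial_{z_{a'}}q$, with coefficients $\cO(1)$. Since a frozen $q$ is constant in time, a dot now simply differentiates coefficients.

By \eqref{hardy},
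\[
 \|q\|^2+\|r\nabla_zq\|^2\le\Lambda^C(\|b\|^2+\delta^2\cN).
\]
Call a quantity \emph{negligible} if it is at most $\Lambda^C(\delta\cN+\delta^{-5}\|b\|^2)$ in absolute value. Then the integrals of $\mathsf r$ and $\dot{\mathsf r}$ are negligible. Up to negligible errors, $\iint\mathsf h^{-2}|\partial_\parallel q|^2$ is at least $C^{-1}\|\partial_sq\|^2$, and its time derivative is bounded by $C\|\partial_sq\|^2$.

\smallskip\noindent\emph{The tube: transverse terms.}
Let $Q=\int_{B_\delta}\mathsf b\,dz$, at fixed $s$. By \eqref{gauge}, $\mathsf b$ differs from the integrand of $\mathsf B_\delta$ by terms of the form $\cO(1)\,q\,\nabla_zq$ and $\cO(\varrho^{-1})\,q\,q$. As $\mathsf B_\delta$ does not depend on time,
\begin{equation}\label{close}
 |(Q-\mathsf B_\delta)(q,q')|+|\dot Q(q,q')|\le\Lambda^C\delta\,\mathsf n_\delta(q)^{1/2}\mathsf n_\delta(q')^{1/2}.
\end{equation}

For the translation modes we use the equation. Differentiating \eqref{tube} in $z_a$ and using \eqref{res} gives
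\[
 \big(DS_0(U)-(\kappa+i\Lambda\nu)\cdot\nabla_z\big)\partial_{z_a}U=\cO(\varrho^{-1}).
\]
In the variable $\tilde q$, the operator associated with $Q$ is $-DS_0(U)+i\Lambda\nu\cdot\nabla_z$. The factor $1-\frac12\kappa\cdot z$ in $Z_a$ supplies the term $\kappa\cdot\nabla_z$, and the cutoff produces $\cO(\delta^{-3})$ where $r\simeq\delta$. Hence, for every $q'$,
\begin{equation}\label{transl}
 Q(Z_a,q')=\int(R_a,q')\,dz,\qquad R_a=\cO(\delta^{-2}\varrho^{-1}).
\end{equation}
Differentiating in time,
\[
 \dot Q(Z_a,q')=\int(D_tR_a,q')\,dz-Q(D_tZ_a,q').
\]
Here $D_tZ_a=\cO(1)$. Also
\[
 (W_\epsilon,Z_a)=\tfrac12\chi(2r/\delta)\,\partial_aw_\epsilon^2+\cO(\epsilon^2\varrho^{-2}),
\]
and the first term on the right does not depend on time. So $\mathsf n_\delta(D_tZ_a)\le\Lambda^C$. We bound $Q(D_tZ_a,q^\circ)$ by \eqref{close} and the continuity of $\mathsf B_\delta$, and we bound $Q(D_tZ_a,Z_{a'})$ by \eqref{transl}. Since $\int\varrho^{-2}dz\le C\Lambda$, this gives
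\begin{align*}
 |Q(Z_a,q^\circ)|+|\dot Q(Z_a,q^\circ)|&\le\Lambda^C\delta^{-2}\mathsf n_\delta(q^\circ)^{1/2},\\
 |Q(Z_a,Z_{a'})|+|\dot Q(Z_a,Z_{a'})|&\le\Lambda^C\delta^{-2}.
\end{align*}
Expand $q=b_aZ_a+q^\circ$ and use \eqref{close}, \eqref{hardy} and Young's inequality. Both $\int(Q(q)-\mathsf B_\delta(q^\circ))\,ds$ and $\int\dot Q(q)\,ds$ are then negligible.

Now fix $p$ so large that $\Lambda^C\delta\to0$ in the finitely many negligible terms above, and add the exterior and the tube.
\end{proof}

\subsection{Control of the displacement}
From here on $p$ is fixed, and constants may depend on it. Put $\omega=\epsilon^{-1}M_F+\epsilon^{40}M$.

\begin{lemma}\label{low}
Let $\phi$ be as in Theorem~\ref{linear}. For every fixed $p'$ and all small $\epsilon$, we have $\|b\|\le\Lambda^{-p'}\cN^{1/2}+C\omega$ at each time.
\end{lemma}

\begin{proof}
Fix a time $t_0$, and let $b_{\rm lo}$ be the part of $b(t_0)$ with frequencies at most $\Lambda^{p'+1}$. By \eqref{bs2},
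\begin{equation}\label{high}
 \|b-b_{\rm lo}\|\le C\Lambda^{-p'-1}(\cN^{1/2}+\|b\|).
\end{equation}
We may assume that $b_{\rm lo}\ne0$. Then
\[
 Y=|\gamma_s|^{-1/2}Jb_{\rm lo}/\|b_{\rm lo}\|
\]
is $\cO(1)$. Let $\Xi$ be the corresponding field from Proposition~\ref{curve}. As $H$ is symmetric,
\[
 \Lambda\frac d{dt}\langle i\Xi,\phi\rangle=\langle DS(U)\Xi,\phi\rangle-\langle\Xi,F\rangle .
\]
We have $\phi(0)=0$, and $\|\Xi\|\le\epsilon^{-1}$ by \eqref{jac2}. So \eqref{jac1} gives $|\langle i\Xi,\phi\rangle|\le C\omega$ at time $t_0$.

We now evaluate this pairing. By \eqref{split}, \eqref{basic} and \eqref{jac2}, for any $\phi'$,
\begin{equation}\label{pair}
 |(i\Xi,\phi')|\le\Lambda^C\epsilon^{-1/8}\big(\epsilon^2\varrho^{-3}\jx^{-2}|\phi'|+\varrho^{-1}\jx^{-1}|(U,\phi')|\big).
\end{equation}
On $|x|\le C/\epsilon$ we have $\|\epsilon^2\varrho^{-2}\jx^{-1}\|\le C\epsilon$ and $\|\varrho^{-1}\jx^{-1}\|\le C\epsilon^{-1/2}$. Hence \eqref{perp} gives
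\[
 |\langle i\Xi,\phi^\circ\rangle|\le\Lambda^C\epsilon^{3/8}\cN^{1/2}.
\]

Next, $|\phi^b|\le\Lambda^C|b|/\varrho$ and $|(U,\phi^b)|\le\Lambda^C\epsilon^2|b|/\varrho^3$. By \eqref{pair}, the region $r\ge\epsilon^{1/2}$ contributes at most $\Lambda^C\epsilon^{7/8}\|b\|$ to $\langle i\Xi,\phi^b\rangle$. For $r\le\epsilon^{1/2}$ use \eqref{jac3} and
\[
 \mathsf h\,\phi^b=|\gamma_s|^{1/2}b_a\big(\partial_aW_\epsilon+\cO(1)\big),\qquad
 \int_{r\le\epsilon^{1/2}}(i\partial_1W_\epsilon,\partial_2W_\epsilon)\,dz=\pi+O(\epsilon).
\]
Up to an error $\Lambda^C\epsilon^{3/8}\|b\|$, this shows that $\langle i\Xi,\phi^b\rangle$ equals
\[
 -\pi\int_\T|\gamma_s|^{1/2}JY\cdot b\,ds=\pi\|b_{\rm lo}\| .
\]
Therefore $\|b_{\rm lo}\|\le C\omega+\Lambda^C\epsilon^{3/8}(\cN^{1/2}+\|b\|)$. Add \eqref{high} and absorb $\|b\|$.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
Choose $p'$ larger than the exponent $C_p$ in Lemma~\ref{coercive}. The two lemmas give
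\[
 \cN+\|b\|^2\le CB(\phi)+\Lambda^C\omega^2,\qquad
 |\dot B(\phi)|\le CB(\phi)+\Lambda^C\omega^2,
\]
where the coefficients of $B(\phi)$ are independent of $\epsilon$. Since $B(\phi)=0$ initially, \eqref{dB} and Gronwall's inequality yield
\[
 \cN^{1/2}+\|b\|\le\Lambda^C\big(\omega+\epsilon^{-1}(MM_F)^{1/2}\big).
\]
By \eqref{hardy} and \eqref{perp},
\[
 \epsilon\|\nabla\phi\|+\|(U,\phi)\|\le\Lambda^C(\cN^{1/2}+\|b\|).
\]
Pairing the equation with $i\phi$ gives $\frac d{dt}\|\phi\|\le C\epsilon^{-2}\|(U,\phi)\|+\|F\|$. Altogether,
\[
 M\le\Lambda^C\big(\epsilon^{-3}(MM_F)^{1/2}+\epsilon^{-3}M_F+\epsilon^{38}M\big).
\]
Hence $M\le\Lambda^C\epsilon^{-6}M_F\le\epsilon^{-7}M_F$. \qed

\section{The exact solution}

\subsection{The nonlinear remainder}
The zeroth-order coefficients of $H$ are bounded by $\epsilon^{-6}$ in $W^{3,\infty}$. Apply Theorem~\ref{linear} to the first and second spatial derivatives of $\phi$. For $m=1,2$ this gives
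\[
 \sup_t\|\phi\|_{H^{m+1}}\le C\epsilon^{-7}\big(\sup_t\|F\|_{H^{m+1}}+\epsilon^{-6}\sup_t\|\phi\|_{H^m}\big).
\]
Consequently,
\begin{equation}\label{H3}
 \sup_t\|\phi\|_{H^3}\le C\epsilon^{-33}\sup_t\|F\|_{H^3}.
\end{equation}

Let $u_\epsilon$ solve \eqref{gp} with initial value $U(0)\in1+C_c^\infty(\R^3)$. By Duhamel's formula and the Sobolev product estimates, $u_\epsilon-1$ is smooth in time with values in $H^\infty$ for as long as its $H^3$ norm stays bounded. The remainder $\phi=u_\epsilon-U$ satisfies
\[
 i\Lambda\phi_t-H\phi=-S(U)+\epsilon^{-2}\big(2(U,\phi)\phi+|\phi|^2U+|\phi|^2\phi\big).
\]
By \eqref{res}, $\|S(U)\|_{H^3}\le\epsilon^{96}$. On any interval $[0,T']$ on which $\|\phi\|_{H^3}\le\epsilon^{50}$, estimate \eqref{H3} gives
\[
 \|\phi\|_{H^3}\le C\epsilon^{-33}(\epsilon^{96}+\epsilon^{-6}\epsilon^{100})\le\epsilon^{60}.
\]
By continuity, $u_\epsilon$ exists on $[0,T]$. It is smooth, it has finite energy, and
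\begin{equation}\label{C1}
 \sup_t\|u_\epsilon-U\|_{C^1(\R^3)}\le C\epsilon^{60}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
By \eqref{gauge} and \eqref{C1}, for each fixed $R$ and uniformly in time,
\begin{equation}\label{profile}
 \|u_\epsilon(\gamma(s,t)+\epsilon y_ae_a,t)-W(y)\|_{C^1(\T\times B_R)}\le\epsilon\Lambda^C .
\end{equation}
By \eqref{shape}, $|u_\epsilon|\ge w(1)/2$ wherever $r\ge\epsilon$. The vortex $W$ vanishes only at the origin, where $DW=w'(0)I$. So each normal disc of $\gamma$ contains exactly one zero $y=y_\epsilon(s,t)$, and the Jacobian there is positive. By the implicit function theorem, $y_\epsilon$ is smooth and $|y_\epsilon|+|\partial_sy_\epsilon|\le\epsilon\Lambda^C$.

The entire zero set of $u_\epsilon$ is therefore the embedded closed curve
\[
 \gamma_\epsilon=\gamma+\epsilon\,y_{\epsilon,a}e_a .
\]
It lies within $C/\Lambda$ of $\gamma^0$ in $C^1$. In particular, it crosses each normal disc of $\Gamma_t^0$ of radius $\rho_0/2$ exactly once, transversally and positively. So $u_\epsilon$ has degree one on these discs, and also on the normal discs of $\gamma_\epsilon$. This proves (i).

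Project $(e_1,e_2)$ onto the normal plane of $\gamma_\epsilon$ and orthonormalise. This gives a smooth periodic oriented frame $(e_{1,\epsilon},e_{2,\epsilon})$ within $\epsilon^2\Lambda^C$ of the old one. In the rescaled coordinates of \eqref{profile}, the point $\gamma_\epsilon(s,t)+\epsilon y_ae_{a,\epsilon}$ is $(s,y)+o(1)$, where the error is small in $C^1_y(B_R)$ uniformly in $(s,t)$. So \eqref{profile} gives (ii), with $\beta_\epsilon=0$.

Finally, consider a compact set disjoint from the space--time trace of $\gamma^0$. For small $\epsilon$, the distance $r$ is bounded below on it. There, \eqref{shape} and \eqref{C1} show that $u_\epsilon-n$ and its spatial gradient tend to zero uniformly. We have $|n|=1$ and $\nabla n=i\mathbf v_0n$. Since $\gamma\to\gamma^0$ in $C^1$, the field $\mathbf v_0$ converges uniformly on this set to the Biot--Savart field of $\gamma^0$. This proves (iii). \qed

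\end{document}
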